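\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}
\usepackage[title]{appendix}
\usepackage[a4paper,left=3cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}

\title{Polynomial and rational matrices over arbitrary fields with prescribed
invariant rational functions and minimal indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

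\begin{document}
\maketitle

\begin{abstract}
Baraga\~na, Dopico, Marcaida and Roca proved that, over an algebraically closed
field, one majorization decides whether there is a rational matrix with given
finite and infinite invariant rational functions and given minimal indices of its
column and row spaces. Over the real numbers that condition is not sufficient.
This work gives necessary and sufficient conditions over every field, for
polynomial and for rational matrices, with or without prescribing also the minimal
indices of the two null spaces. The field enters the conditions only through the
degrees and multiplicities of the irreducible factors of the data. The majorization
alone is shown to be sufficient over every field when the minimal indices of the
column space, or those of the row space, differ by at most one, and also for
polynomial matrices of degree at most two. Both bounds are sharp. In general the
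conditions involve a finite search, and we prove that deciding existence is
NP-hard over every field that is not algebraically closed.
\end{abstract}

\medskip

{\bf \small AMS classification codes (2020).} {\small 15A18, 15A21, 15A29, 15A54, 68Q17, 93B60}

\section{Introduction}
Polynomial and rational matrices are the basic models of linear multivariable
systems \cite{Kail80,Rose70}. The poles and zeros of a rational matrix are recorded
by its invariant rational functions, finite and at infinity. Each of its four
fundamental subspaces carries, in addition, a list of minimal indices \cite{Fo75}.
The invariant rational functions and the minimal indices of the two null spaces
make up the \textit{complete eigenstructure}. Definitions are recalled in
Section~\ref{secprel}.

The lists that can occur as a complete eigenstructure were determined in
\cite{anguas19,DeDoVa15} over infinite fields, and in \cite{ABMR24,ABMR25} over
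all fields. The answer, which is given by the index sum theorem, is the same for
every field. Baraga\~na, Dopico, Marcaida and Roca \cite{BDMR} brought the column
and row spaces into this question. They asked when a polynomial or rational matrix
exists with given finite and infinite invariant rational functions and with
\begin{itemize}
\item[(P1)] given minimal bases of its column and row spaces; or
\item[(P2)] given minimal indices of its column and row spaces; or
\item[(P3)] given minimal indices of all four fundamental subspaces.
\end{itemize}
They found a majorization that is always necessary, and showed that it solves the
three problems over algebraically closed fields. They also gave real data that
satisfy the majorization but belong to no real matrix \cite[Example 5.4]{BDMR}.
This left the problems open over $\RR$, over $\mathbb Q$ and over finite fields.

Here we solve (P1), (P2) and (P3) with no hypothesis on the field. The majorization
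of \cite{BDMR} pairs the minimal indices of the column space with those of the row
space in opposite order. Over a general field all pairings have to be allowed. A
pairing defines a partial order, and a matrix exists exactly when, for some
pairing, the irreducible factors of the data can be distributed so that one
inequality holds for each lower set of this order (Theorem~\ref{main}). The proof
of the sufficiency constructs the matrix.

One would like to replace this search by a short list of explicit inequalities, at
least over $\RR$. We identify two large classes of data for which the majorization
is enough over every field (Theorem~\ref{scope}). For general data, no test running
in polynomial time exists unless $\mathrm P=\mathrm{NP}$. This is so over every
field that is not algebraically closed, and over $\RR$ it is already so when all
the invariant factors are powers of $s^2+1$ (Theorem~\ref{hard}).

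Some special cases were known over fields that are not algebraically closed. If the
minimal indices of the column space vanish and there are no infinite eigenvalues,
the polynomial problem is a form of Rosenbrock's theorem on the assignment of
invariant factors \cite{Ku81,Rose70}. The Hecke modifications of vector bundles on
the projective line studied by Alvarenga and Mo\c{c}o \cite{AlMo25} correspond to
invariant factors that are all equal to $1$ or to one irreducible polynomial. They
treat them over finite fields by means of Hall algebras, and obtain explicit
inequalities when only the last invariant factor differs from $1$.

From \cite{BDMR} we take the reduction to a square matrix, which rests on
\cite{DmDoVa25}, the use of a theorem of Marques de S\'a \cite{Sa80}, and the way
of deducing the remaining problems from the polynomial case of (P1). Distributing
irreducible factors along a diagonal is also the method behind the
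triangularization results in \cite{anguas21,TTZ13}. The additional tool in this
work is the Bruhat factorization, which we examine at each irreducible polynomial
and at infinity. Lemma~\ref{biproper} is an analogue of the description of the
nonempty Kloosterman sets of a $p$-adic group by D\c{a}browski and Reeder
\cite{DaRe98}; we prove it directly.

Section~\ref{secprel} collects notation and known results, and
Section~\ref{secprob} states the problems for polynomial matrices. The
factorizations that we need are in Section~\ref{secfact}. The problems are solved
for polynomial matrices in Section~\ref{secmain} and for rational matrices in
Section~\ref{secrat}. Section~\ref{secsimple} studies how far the conditions can be
simplified, and Section~\ref{secconc} contains the conclusions. A combinatorial
lemma is proved in Appendix~\ref{secapp}.

\section{Preliminaries}\label{secprel}
In all that follows $\FF$ is an arbitrary field, and we omit the variable $s$ from
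the names of polynomials and matrices. A rational function is \textit{proper} if
the degree of its numerator does not exceed that of its denominator. A square
matrix is \textit{unimodular} (\textit{biproper}) if it is invertible over
$\FF[s]$ (over the ring of proper rational functions). A \textit{unit} triangular
matrix has ones on its diagonal. The submatrix of $E$ with rows in $I$ and columns
in $J$ is $E(I,J)$.

\subsection{Integer vectors and permutations}
Put $[r]=\{1,\dots,r\}$ and let $u_1,\dots,u_r$ be the canonical basis of $\ZZ^r$.
A \textit{partition} is a nonincreasing list of nonnegative integers. Other integer
vectors are not assumed to be ordered. For $x\in\ZZ^r$ and $Z\subseteq[r]$ we write
$x(Z)=\sum_{i\in Z}x_i$, and $S_j(x)$ is the sum of the $j$ smallest entries of
$x$. The vector $x$ is \textit{majorized} by $y$, written $x\prec y$, if
$S_j(x)\geq S_j(y)$ for all $j$, with equality for $j=r$. We use three standard
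properties \cite{MOA11}.
\begin{itemize}
\item[(M1)] If $x\prec y$ and $x'\prec y'$, then the concatenations satisfy
$(x,x')\prec(y,y')$.
\item[(M2)] If $x\prec y$ and $\sum x_i^2=\sum y_i^2$, then $x$ is a rearrangement
of $y$.
\item[(M3)] Let $y,y'\in\ZZ^r$ be nonnegative and nondecreasing. The integer
vectors majorized by $y+y'$ are the sums $x+x'$ of integer vectors with $x\prec y$
and $x'\prec y'$.
\end{itemize}
Property (M3) follows from the Gale--Ryser theorem, because the conjugate partition
of $y+y'$ is the union of those of $y$ and $y'$.

Let $\sigma$ be a permutation of $[r]$. We denote by $P_\sigma$ the permutation
matrix with ones in the positions $(i,\sigma(i))$, and define a partial order on
$[r]$ by
$$
i\lhd_\sigma j\quad\Longleftrightarrow\quad i<j\ \text{ and }\ \sigma(i)<\sigma(j).
$$
A set $Z\subseteq[r]$ is \textit{$\sigma$-closed} if $j\in Z$ and $i\lhd_\sigma j$
imply $i\in Z$. We also put
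$$
\mC_\sigma=\Big\{\sum_{i\lhd_\sigma j}c_{ij}(u_i-u_j)\ :\ c_{ij}\in\ZZ,\ c_{ij}\geq0\Big\}.
$$
The letter $\omega$ is reserved for the permutation $\omega(i)=r+1-i$. Every set is
$\omega$-closed, and $\mC_\omega=\{0\}$.

\subsection{Local structure of rational matrices}
A \textit{place} $\pi$ is either a monic irreducible polynomial of $\FF[s]$ (a
finite place) or the symbol $\infty$. For a finite place, $e_\pi=\deg\pi$ and
$\ord_\pi\phi$ is the exponent of $\pi$ in the nonzero rational function $\phi$. At
infinity, $e_\infty=1$ and $\ord_\infty(a/b)=\deg b-\deg a$. Thus
\begin{equation}\label{product}
\sum_\pi e_\pi\ord_\pi\phi=0,\qquad 0\neq\phi\in\FF(s).
\end{equation}

Let $R$ be a rational matrix of rank $r$. Multiplication on both sides by
unimodular matrices brings $R$ to its Smith--McMillan form. The nonzero entries of
this form are the \textit{invariant rational functions} $\epsilon_i/\psi_i$, where
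$\epsilon_1\mid\dots\mid\epsilon_r$ and $\psi_r\mid\dots\mid\psi_1$ are monic and
$\gcd(\epsilon_i,\psi_i)=1$. Multiplication on both sides by biproper matrices
brings $R$ to a diagonal form with nonzero entries $s^{-q_1},\dots,s^{-q_r}$, where
$q_1\leq\dots\leq q_r$. See \cite{AmMaZa15,Kail80}. By the \textit{orders of $R$ at
$\pi$} we mean the nondecreasing vector $(\ord_\pi(\epsilon_i/\psi_i))_i$ if $\pi$
is finite, and $(q_i)_i$ if $\pi=\infty$. If $\lambda$ is this vector, then
\begin{equation}\label{minors}
S_j(\lambda)=\min\{\ord_\pi\phi\ :\ \phi\text{ is a nonzero minor of $R$ of order }j\},
\qquad 1\leq j\leq r.
\end{equation}

The matrix $R$ is polynomial exactly when all $\psi_i=1$. In that case the
$\epsilon_i$ are its \textit{invariant factors}, its degree is $d=-q_1$, and its
\textit{partial multiplicities of $\infty$} are $f_i=q_i+d$
\cite[Proposition 6.14]{AmMaZa15}. In particular $f_1=0$.

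The next theorem is usually stated in terms of divisibility. Taking the exponent of
each irreducible polynomial gives the following form.

\begin{theorem}[{\rm \cite{Sa80}}]\label{sa}
Let $\alpha_1\mid\dots\mid\alpha_r$ and $\delta_1,\dots,\delta_r$ be monic
polynomials in $\FF[s]$. There is a lower triangular matrix in $\FF[s]^{r\times r}$
with diagonal $(\delta_1,\dots,\delta_r)$ and invariant factors
$\alpha_1,\dots,\alpha_r$ if and only if
$(\ord_\pi\delta_i)_i\prec(\ord_\pi\alpha_i)_i$ for every finite place $\pi$.
\end{theorem}

\subsection{Minimal bases and indices}
A \textit{minimal basis} of a subspace $\mathcal V\subseteq\FF(s)^m$ is a
polynomial basis whose sum of degrees is least possible. These degrees depend only
on $\mathcal V$ and are its \textit{minimal indices}. We arrange bases as columns of
matrices, and write $\Delta_k=\diag(s^{k_1},\dots,s^{k_r})$. By \cite{Fo75}, a
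matrix $K\in\FF[s]^{m\times r}$ with column degrees $k=(k_1,\dots,k_r)$ is a minimal
basis if and only if it has $r$ invariant factors equal to $1$ and the value of
$K\Delta_k^{-1}$ at infinity has rank $r$.

We denote the column space of $R$ by $\mR(R)$, and put
$\mathcal V^\perp=\{y:y^Tx=0\text{ for all }x\in\mathcal V\}$. The minimal indices
of $\mR(R)$, $\mR(R^T)$, $\mR(R)^\perp$ and $\mR(R^T)^\perp$ are, in this order, the
\textit{col-span}, \textit{row-span}, \textit{left} and \textit{right minimal
indices} of $R$.

\begin{theorem}[{\rm \cite{DDMV16,Fo75}; see \cite[Proposition 2.5, Theorem 2.8]{BDMR}}]\label{dual}
Let $1\leq r\leq m$, and let $k=(k_1,\dots,k_r)$ and $v=(v_1,\dots,v_{m-r})$ be
partitions.
\begin{enumerate}
\item[\rm(i)] Some subspace of $\FF(s)^m$ has minimal indices $k$ if and only if
$r<m$ or $k=0$.
\item[\rm(ii)] There is a subspace $\mathcal V\subseteq\FF(s)^m$ such that
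$\mathcal V$ and $\mathcal V^\perp$ have minimal indices $k$ and $v$, respectively,
if and only if $\sum k_i=\sum v_i$.
\end{enumerate}
\end{theorem}

\section{Statement of the problems for polynomial matrices}\label{secprob}
The following data are fixed from now on: integers $1\leq r\leq\min\{m,n\}$ and
$d\geq0$, monic polynomials $\alpha_1\mid\dots\mid\alpha_r$ in $\FF[s]$, integers
$0\leq f_1\leq\dots\leq f_r$, and partitions $k=(k_1,\dots,k_r)$ and
$\ell=(\ell_1,\dots,\ell_r)$. We say that $A\in\FF[s]^{m\times n}$ has \textit{type}
$(d,\alpha,f)$ if it has rank $r$, degree $d$, invariant factors
$\alpha_1,\dots,\alpha_r$ and partial multiplicities of $\infty$ equal to
$f_1,\dots,f_r$.

\begin{problem}\label{p1}
Given minimal bases $K\in\FF[s]^{m\times r}$ and $L^T\in\FF[s]^{n\times r}$ with
column degrees $k$ and $\ell$, decide whether some $A$ of type $(d,\alpha,f)$
satisfies $\mR(A)=\mR(K)$ and $\mR(A^T)=\mR(L^T)$.
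\end{problem}

\begin{problem}\label{p2}
Decide whether some $A$ of type $(d,\alpha,f)$ has col-span minimal indices $k$ and
row-span minimal indices $\ell$.
\end{problem}

\begin{problem}\label{p3}
Given also partitions $(d_1,\dots,d_{n-r})$ and $(v_1,\dots,v_{m-r})$, decide
whether some $A$ as in Problem~\ref{p2} has them as its right and left minimal
indices, respectively.
\end{problem}

A matrix with the required properties is called a \textit{solution}. To the data we
attach the nondecreasing vectors
$$
\lambda^\pi=(\ord_\pi\alpha_i)_i\quad(\pi\text{ finite}),\qquad
\lambda^\infty=f,\qquad
\gamma=\sum_\pi e_\pi\lambda^\pi=(\deg\alpha_i+f_i)_i,
$$
and, for each permutation $\sigma$ of $[r]$, the vector $h^\sigma$ with entries
$$
h^\sigma_i=d-k_i-\ell_{\sigma(i)}.
$$
In this notation the main result of \cite{BDMR} reads as follows.

\begin{theorem}[{\rm \cite[Theorem 5.1]{BDMR}}]\label{old}
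If Problem~\ref{p1} has a solution, then
\begin{equation}\label{maj}
f_1=0\quad\text{and}\quad h^\omega\prec\gamma.
\end{equation}
The converse holds if $\FF$ is algebraically closed.
\end{theorem}

\section{Factorizations and a reformulation of Problem \ref{p1}}\label{secfact}
For $E\in\FF(s)^{r\times r}$ put
$$
\Phi(E)=s^{-d}\Delta_kE\Delta_\ell.
$$
Our starting point is \cite[Theorem 4.5]{BDMR}, whose short proof we include.

\begin{lemma}\label{reform}
Problem~\ref{p1} has a solution if and only if $f_1=0$ and there is
$E\in\FF[s]^{r\times r}$, with invariant factors $\alpha_1,\dots,\alpha_r$, such
that $\Phi(E)$ has orders $f$ at $\infty$.
\end{lemma}

\begin{proof}
The rational matrices with column space $\mR(K)$ and row space $\mR(L^T)$ are the
products $A=KEL$ with $E\in\FF(s)^{r\times r}$ nonsingular. By the characterization
of minimal bases, $K$ can be completed with $m-r$ columns to a unimodular matrix,
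and $K\Delta_k^{-1}$ can be completed with constant columns to a biproper matrix.
The same applies to $L^T$. Hence $A$ has the orders of $E$ at each finite place, and
the orders of $\Delta_kE\Delta_\ell=s^d\Phi(E)$ at $\infty$. Finally, a polynomial
matrix has degree $d$ and partial multiplicities $f$ of $\infty$ exactly when
$f_1=0$ and its orders at $\infty$ are $f_1-d,\dots,f_r-d$.
\end{proof}

Every nonsingular $E\in\FF(s)^{r\times r}$ has a \textit{Bruhat factorization}
\begin{equation}\label{bruhat}
E=TP_\sigma Y,\qquad T\text{ lower triangular},\quad Y\text{ unit upper triangular},
\end{equation}
with rational factors. To obtain it, go through the rows from top to bottom, and use
the leftmost nonzero entry of each row to annihilate the entries to its right and
below it. Closed sets matter because they index minors of $E$ that depend only on
the diagonal of $T$.

\begin{lemma}\label{closedminor}
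Let $E$ be as in \eqref{bruhat} and let $(\tau_1,\dots,\tau_r)$ be the diagonal of
$T$. If $Z$ is $\sigma$-closed, then $\det E(Z,\sigma(Z))=\pm\prod_{i\in Z}\tau_i$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula,
$$
\det E(Z,\sigma(Z))=\sum_{|I|=|Z|}\pm\det T(Z,I)\,\det Y(\sigma(I),\sigma(Z)).
$$
The term $I=Z$ is $\pm\prod_{i\in Z}\tau_i$. Let $I\neq Z$, and let $i$ be the least
element of the symmetric difference of $I$ and $Z$.

If $i\in Z$, the rows of $T(Z,I)$ indexed by $Z\cap[i]$ vanish outside the columns
indexed by $I\cap[i]$, which are fewer. So $\det T(Z,I)=0$.

If $i\in I$, then $i\notin Z$ and every $z\in Z\setminus I$ satisfies $z>i$. Since
$Z$ is closed, $\sigma(z)<\sigma(i)$ for all these $z$. Therefore the largest element
$j$ of the symmetric difference of $\sigma(I)$ and $\sigma(Z)$ lies in $\sigma(I)$.
The rows of $Y(\sigma(I),\sigma(Z))$ with index at least $j$ vanish outside the
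columns with index at least $j$, which are fewer. So
$\det Y(\sigma(I),\sigma(Z))=0$.
\end{proof}

Next we construct biproper matrices whose Bruhat factorization has a diagonal with
prescribed orders at infinity.

\begin{lemma}\label{biproper}
For every permutation $\sigma$ and every $c\in\mC_\sigma$ there is a biproper matrix
$TP_\sigma Y$, factorized as in \eqref{bruhat}, such that $\ord_\infty T_{ii}=c_i$
for $1\leq i\leq r$.
\end{lemma}

\begin{proof}
We use induction on the number of pairs $i\lhd_\sigma j$. If there are none, then
$c=0$ and we take $T=Y=I_r$. Otherwise $\sigma(i)<\sigma(i+1)$ for some $i$. Let
$\rho$ be the transposition of $i$ and $i+1$, and put $Q=P_\rho$ and
$\sigma'=\sigma\circ\rho$, so that $P_{\sigma'}=QP_\sigma$. The map $\rho$ carries
the pairs of $\lhd_{\sigma'}$ bijectively onto the pairs of $\lhd_\sigma$ other than
$(i,i+1)$. Thus
$$
c=a(u_i-u_{i+1})+Qc',\qquad a\in\ZZ,\quad a\geq0,\quad c'\in\mC_{\sigma'}.
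$$
Let $B'=T'P_{\sigma'}Y'$ be given by the induction hypothesis for $c'$, and let
$G=I_r+s^{-a}u_iu_{i+1}^T$, which is biproper. The blocks of $T'$ and of $GT'Q$ in
rows and columns $i,i+1$ have the form
$$
\begin{bmatrix}x&0\\y&z\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}s^{-a}z&x+s^{-a}y\\z&y\end{bmatrix},
$$
with $x,z\neq0$. Apart from its entry $(i,i+1)$, the matrix $GT'Q$ is lower
triangular. We annihilate that entry by subtracting a multiple of column $i$ from
column $i+1$. This gives $GT'Q=T(I_r+\theta u_iu_{i+1}^T)$, where $\theta\in\FF(s)$,
$T$ is lower triangular, and
$$
T_{ii}=s^{-a}z,\qquad T_{i+1,i+1}=-s^ax,\qquad T_{jj}=T'_{jj}\quad(j\neq i,i+1).
$$
The orders at $\infty$ of these entries are $a+c'_{i+1}=c_i$, $-a+c'_i=c_{i+1}$ and
$c'_j=c_j$. The biproper matrix $GB'$ equals $TP_\sigma Y$ with
$Y=(I_r+\theta u_{\sigma(i)}u_{\sigma(i+1)}^T)Y'$, and $Y$ is unit upper triangular
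because $\sigma(i)<\sigma(i+1)$.
\end{proof}

The last lemma changes the structure at infinity while keeping the invariant
factors. Its proof uses that $k$ and $\ell$ are nonincreasing.

\begin{lemma}\label{transfer}
Let $E_0\in\FF[s]^{r\times r}$ be nonsingular, and let $X,Y\in\FF(s)^{r\times r}$ be
unit lower and unit upper triangular, respectively. There is a polynomial matrix $E$
with the invariant factors of $E_0$ such that $\Phi(E)$ and $X\Phi(E_0)Y$ have the
same orders at $\infty$.
\end{lemma}

\begin{proof}
For $i=2,\dots,r$ in turn, and for each $j<i$, subtract from column $j$ of $X$ its
column $i$ multiplied by the polynomial part of the current entry $(i,j)$. Step $i$
makes row $i$ proper and does not alter the rows above it. Hence $X=X_\infty X_0$,
where both factors are unit lower triangular, $X_\infty$ is biproper and $X_0$ is
polynomial. By transposition, $Y=Y_0Y_\infty$ with unit upper triangular factors,
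$Y_0$ polynomial and $Y_\infty$ biproper.

The entries of $U=\Delta_k^{-1}X_0\Delta_k$ below the diagonal are
$s^{k_j-k_i}(X_0)_{ij}$ with $j<i$, and they are polynomials. So $U$ is unimodular,
and so is $V=\Delta_\ell Y_0\Delta_\ell^{-1}$ for the same reason. The matrix
$E=UE_0V$ satisfies
$\Phi(E)=X_0\Phi(E_0)Y_0=X_\infty^{-1}\,X\Phi(E_0)Y\,Y_\infty^{-1}$.
\end{proof}

\section{Solution to the problems for polynomial matrices}\label{secmain}
The field affects the answer through the finite set
\begin{equation}\label{defD}
\mD=\Big\{\sum_\pi e_\pi\mu^\pi\ :\ \mu^\pi\in\ZZ^r,\ \mu^\pi\prec\lambda^\pi
\text{ for every place }\pi\Big\}.
\end{equation}
Only $\infty$ and the irreducible factors of $\alpha_r$ contribute to the sum. The
set $\mD$ contains $\gamma$, consists of nonnegative vectors, and is invariant under
rearrangements. The following theorem is the main result of this work.

\begin{theorem}\label{main}
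Let $\FF$ be any field. Problem~\ref{p1} has a solution if and only if $f_1=0$ and
the following condition holds.
\begin{itemize}
\item[\rm(C)] There are a permutation $\sigma$ of $[r]$ and a vector $x\in\mD$ such
that
\begin{equation}\label{cond}
\sum_{i\in Z}\big(k_i+\ell_{\sigma(i)}+x_i\big)\leq|Z|\,d
\quad\text{for every $\sigma$-closed set }Z,
\end{equation}
with equality for $Z=[r]$.
\end{itemize}
\end{theorem}

The necessity is proved in Subsection~\ref{subnec} and the sufficiency in
Subsection~\ref{subsuf}. We first comment on the condition and derive the solutions
of the other two problems.

\begin{rem}\label{remC} \textit{(On condition {\rm(C)}).}
{\rm
\begin{enumerate}
\item Inequality \eqref{cond} says that $x(Z)\leq h^\sigma(Z)$. By Lemma~\ref{flow}
with $\lambda=0$, condition (C) is equivalent to
\begin{equation}\label{cone}
h^\sigma\in\mD+\mC_\sigma\quad\text{for some permutation }\sigma.
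\end{equation}
\item Let $\sigma$ and $x$ be as in (C). If $i$ is minimal for $\lhd_\sigma$, then
$\{i\}$ is closed and $x_i\leq h^\sigma_i$. If $i$ is maximal, then
$[r]\setminus\{i\}$ is closed and $x_i\geq h^\sigma_i$. If both $Z$ and its
complement are closed, then $x(Z)=h^\sigma(Z)$. Moreover, all the entries of
$h^\sigma$ are nonnegative: this is true at the minimal elements, and
$i\lhd_\sigma j$ implies $h^\sigma_i\leq h^\sigma_j$.
\item By (M3), places of equal degree can be merged in \eqref{defD}. If $\alpha_r$
splits over $\FF$, then $\mD=\{x\in\ZZ^r:x\prec\gamma\}$. If $\FF=\RR$ and
$\alpha_i$ has $\kappa_i$ pairs of nonreal roots, counted with multiplicity, then
$$
\mD=\{\mu+2\nu\ :\ \mu,\nu\in\ZZ^r,\ \mu\prec\gamma-2\kappa,\ \nu\prec\kappa\}.
$$
\end{enumerate}}
\end{rem}

\begin{theorem}\label{main23}
Let $\FF$ be any field.
\begin{enumerate}
\item[\rm(i)] Problem~\ref{p2} has a solution if and only if $f_1=0$, {\rm(C)}
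holds, and
\begin{equation}\label{full}
k=0\ \text{ if }r=m,\qquad \ell=0\ \text{ if }r=n.
\end{equation}
\item[\rm(ii)] Problem~\ref{p3} has a solution if and only if $f_1=0$, {\rm(C)}
holds, and
\begin{equation}\label{sums}
\sum_{i=1}^{m-r}v_i=\sum_{i=1}^rk_i,\qquad\sum_{i=1}^{n-r}d_i=\sum_{i=1}^r\ell_i.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The four lists of minimal indices of $A$ are determined by $\mR(A)$ and $\mR(A^T)$.
By Theorem~\ref{dual}, two subspaces that give the required lists exist exactly when
\eqref{full} holds in case (i), and exactly when \eqref{sums} holds in case (ii).
Apply Theorem~\ref{main} to minimal bases of these subspaces.
\end{proof}

\begin{example}
{\rm Let $r=2$, $f_1=0$ and $\sum_i(k_i+\ell_i+\gamma_i)=2d$. The first entries of
the vectors in $\mD$ are the numbers $\deg(\alpha_1\beta)+j$, where $\beta$ divides
$\alpha_2/\alpha_1$ in $\FF[s]$ and $0\leq j\leq f_2$. Taking for $\sigma$ first the
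identity and then $\omega$, we find that Problem~\ref{p1} has a solution if and only
if
$$
k_1+\ell_1+\deg\alpha_1\leq d\qquad\text{or}\qquad
0\leq d-k_1-\ell_2-\deg(\alpha_1\beta)\leq f_2\ \text{ for some such }\beta.
$$
In \cite[Example 5.4]{BDMR} one has $d=7$, $k=(5,0)$, $\ell=(4,1)$,
$\alpha=(1,(s^2+1)^2)$ and $f=0$. The first alternative fails and the second
requires $\deg\beta=1$. So these data are realizable exactly over the fields in
which $-1$ is a square.}
\end{example}

\subsection{Proof of Theorem \ref{main}: necessity}\label{subnec}
Suppose that there is a solution. Then $f_1=0$ and there is a matrix $E$ as in
Lemma~\ref{reform}. Factorize it as $E=TP_\sigma Y$, and let $(\tau_1,\dots,\tau_r)$
be the diagonal of $T$. Define vectors $y^\pi\in\ZZ^r$ by
$$
y^\pi_i=\ord_\pi\tau_i\quad(\pi\text{ finite}),\qquad
y^\infty_i=\ord_\infty\tau_i+h^\sigma_i.
$$
By \eqref{product}, $\sum_\pi e_\pi y^\pi=h^\sigma$.

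Let $Z$ be $\sigma$-closed. By Lemma~\ref{closedminor}, the minors of $E$ and of
$\Phi(E)$ with rows $Z$ and columns $\sigma(Z)$ are
$$
\pm\prod_{i\in Z}\tau_i\qquad\text{and}\qquad\pm\prod_{i\in Z}\tau_is^{-h^\sigma_i}.
$$
Apply \eqref{minors} to $E$ at the finite places and to $\Phi(E)$ at $\infty$. For
every place $\pi$ we get
$$
y^\pi(Z)\geq S_{|Z|}(\lambda^\pi),
$$
with equality for $Z=[r]$, since there is only one minor of order $r$. Lemma~\ref{flow}
now gives $y^\pi=\mu^\pi+c^\pi$, with $\mu^\pi\in\ZZ^r$, $\mu^\pi\prec\lambda^\pi$
and $c^\pi\in\mC_\sigma$. For all but finitely many places $y^\pi=\lambda^\pi=0$, and
then $\mu^\pi=c^\pi=0$. Therefore
$$
h^\sigma=\sum_\pi e_\pi\mu^\pi+\sum_\pi e_\pi c^\pi\in\mD+\mC_\sigma,
$$
which is \eqref{cone}. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}: sufficiency}\label{subsuf}
Suppose that $f_1=0$ and that (C) holds. By \eqref{cone} we can write
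$$
h^\sigma=\sum_\pi e_\pi\mu^\pi+c,\qquad\mu^\pi\prec\lambda^\pi,\quad c\in\mC_\sigma.
$$
Each $\mu^\pi$ is nonnegative because $\lambda^\pi$ is.

We first realize the invariant factors. Put
$\delta_i=\prod_{\pi\neq\infty}\pi^{\mu^\pi_i}$. By Theorem~\ref{sa} there is a lower
triangular polynomial matrix $T_0$ with diagonal $(\delta_1,\dots,\delta_r)$ and
invariant factors $\alpha_1,\dots,\alpha_r$. Let $E_0=T_0P_\sigma$. Then
$\Phi(E_0)=TP_\sigma$, where $T$ is lower triangular with
$T_{ii}=\delta_is^{-h^\sigma_i}$. Thus
\begin{equation}\label{ordT}
\ord_\infty T_{ii}=h^\sigma_i-\deg\delta_i=\mu^\infty_i+c_i.
\end{equation}

We now realize the structure at infinity. Apply Theorem~\ref{sa} in the ring
$\FF[t]$, with invariant factors $t^{f_i}$ and diagonal entries $t^{\mu^\infty_i}$,
and substitute $t=1/s$. Unimodular matrices in $t$ become biproper matrices in $s$.
So we obtain a lower triangular matrix $T_2$ that has orders $f$ at $\infty$ and
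diagonal entries $s^{-\mu^\infty_i}$. By Lemma~\ref{biproper} there is also a
biproper matrix $B=T_1P_\sigma Y$, factorized as in \eqref{bruhat}, with
$\ord_\infty(T_1)_{ii}=c_i$.

By \eqref{ordT}, the diagonal entries of the lower triangular matrix $T_2T_1T^{-1}$
have order $0$ at $\infty$. Hence there is a diagonal biproper matrix $D$ for which
$X=DT_2T_1T^{-1}$ is unit lower triangular. The matrix
$$
X\Phi(E_0)Y=DT_2T_1P_\sigma Y=DT_2B
$$
has the orders of $T_2$ at $\infty$, namely $f$. Lemma~\ref{transfer} yields a
polynomial matrix $E$ with invariant factors $\alpha_1,\dots,\alpha_r$ such that
$\Phi(E)$ has orders $f$ at $\infty$. By Lemma~\ref{reform} there is a solution,
namely $A=KEL$. \hfill$\Box$

\section{Results for rational matrices}\label{secrat}
Let $m,n,r,k,\ell$ be as before. Let $\epsilon_1\mid\dots\mid\epsilon_r$ and
$\psi_r\mid\dots\mid\psi_1$ be monic polynomials with $\gcd(\epsilon_i,\psi_i)=1$,
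and let $q_1\leq\dots\leq q_r$ be integers. We say that $R\in\FF(s)^{m\times n}$ has
\textit{type} $(\epsilon/\psi,q)$ if it has rank $r$, invariant rational functions
$\epsilon_i/\psi_i$ and orders $q$ at $\infty$. Define $\widehat\mD$ by
\eqref{defD}, with $\lambda^\pi$ replaced by $(\ord_\pi(\epsilon_i/\psi_i))_i$ for
finite $\pi$ and by $q$ for $\pi=\infty$.

\begin{theorem}\label{rat}
Let $\FF$ be any field, and consider the following condition.
\begin{itemize}
\item[\rm(R)] There are a permutation $\sigma$ of $[r]$ and a vector
$x\in\widehat\mD$ such that $\sum_{i\in Z}(k_i+\ell_{\sigma(i)}+x_i)\leq0$ for every
$\sigma$-closed set $Z$, with equality for $Z=[r]$.
\end{itemize}
There is a rational matrix $R$ of type $(\epsilon/\psi,q)$
\begin{enumerate}
\item[\rm(i)] with $\mR(R)=\mR(K)$ and $\mR(R^T)=\mR(L^T)$, where $K$ and $L$ are as
in Problem~\ref{p1}, if and only if {\rm(R)} holds;
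\item[\rm(ii)] with col-span and row-span minimal indices $k$ and $\ell$, if and only
if {\rm(R)} and \eqref{full} hold;
\item[\rm(iii)] with col-span, row-span, right and left minimal indices $k$, $\ell$,
$(d_1,\dots,d_{n-r})$ and $(v_1,\dots,v_{m-r})$, if and only if {\rm(R)} and
\eqref{sums} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d=\deg\psi_1-q_1$, $\alpha_i=\psi_1\epsilon_i/\psi_i$ and $f_i=q_i-q_1$.
Multiplication by $\psi_1$ adds $\ord_\pi\psi_1$ to all the orders at $\pi$ and
preserves the column and row spaces. So $R$ has type $(\epsilon/\psi,q)$ if and only
if $\psi_1R$ is a polynomial matrix of type $(d,\alpha,f)$. Adding a constant to all
the entries of two vectors preserves majorization. Hence
$\mD=\widehat\mD+(d,\dots,d)$, and (R) is equivalent to (C). The inequality $d\geq0$
follows from the existence of $\psi_1R$, and it also follows from (C) with $Z=[r]$.
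Thus Theorem~\ref{main} gives (i). Parts (ii) and (iii) follow from (i) and
Theorem~\ref{dual}, as in the proof of Theorem~\ref{main23}.
\end{proof}

\section{Simplification and complexity of the conditions}\label{secsimple}
We return to polynomial matrices.

\subsection{Data for which the majorization is sufficient}

\begin{theorem}\label{scope}
Over any field, condition \eqref{maj} is necessary and sufficient for
Problem~\ref{p1} to have a solution in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\alpha_r$ splits over $\FF$;
\item[\rm(ii)] $k_1-k_r\leq1$ or $\ell_1-\ell_r\leq1$;
\item[\rm(iii)] $d\leq2$.
\end{enumerate}
On the other hand, let $\FF[s]$ contain an irreducible polynomial of degree $e\geq2$,
and let $k$ be any partition with $k_1-k_r\geq2$. Then for $d=k_1+e-1$ there are
$\alpha$, $f$ and $\ell$ that satisfy \eqref{maj} but not {\rm(C)}.
\end{theorem}

The last statement shows that the bound in (ii) is sharp over every field that is
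not algebraically closed. With $k=(2,0)$ and $e=2$ it shows that (iii) does not
extend to $d=3$ over $\RR$.

\medskip

\begin{proof}
The necessity is part of Theorem~\ref{old}. We assume \eqref{maj} and verify
\eqref{cone}.

(i) By Remark~\ref{remC}-3, $h^\omega\in\mD$.

(ii) Transposing if necessary, we may suppose that $\ell_j=\ell_r+1$ for $j\leq p$
and $\ell_j=\ell_r$ for $j>p$, where $0\leq p<r$. For a set $J\subseteq[r]$ with $p$
elements, let $\sigma_J$ map $J$ increasingly onto $[p]$ and $[r]\setminus J$
increasingly onto $[r]\setminus[p]$. Put
$$
c_j(J)=\sum_{i=1}^j(h^{\sigma_J}_i-\gamma_i),\qquad1\leq j\leq r.
$$
By \eqref{maj}, $c_r(J)=0$. If $J$ consists of the last $p$ indices, then
$h^{\sigma_J}=h^\omega$, and so all $c_j(J)\geq0$. Among the sets with all
$c_j(J)\geq0$, choose one whose elements have the least sum, and let
$\sigma=\sigma_J$.

Suppose that $c_j(J)>0$. We cannot have $j\notin J$ and $j+1\in J$, because replacing
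$j+1$ by $j$ would lower $c_j$ by one and leave the other $c_i$ unchanged. In all the
remaining cases $\sigma(j)<\sigma(j+1)$. Hence
$$
h^\sigma-\gamma=\sum_{j=1}^{r-1}c_j(J)(u_j-u_{j+1})\in\mC_\sigma.
$$

(iii) By \eqref{maj}, $h^\omega$ is nonnegative. Let $I=\{i:h^\omega_i>0\}$ and
$z=r-|I|$. Then $\gamma_1=\dots=\gamma_z=0$ and
$(h^\omega_i)_{i\in I}\prec(\gamma_{z+1},\dots,\gamma_r)$. If $I$ is empty, take
$\sigma=\omega$. Otherwise, note that $\ell_j\in\{0,1\}$ for $j\in\omega(I)$, because
$d\leq2$. So the construction in (ii), which uses only the majorization, applies to
the lists $(k_i)_{i\in I}$, $(\ell_j)_{j\in\omega(I)}$ and
$(\gamma_{z+1},\dots,\gamma_r)$. It gives a bijection $\sigma:I\to\omega(I)$, which
we extend by $\sigma(i)=\omega(i)$ for $i\notin I$. Then $h^\sigma-x\in\mC_\sigma$,
where $x\in\mD$ is the rearrangement of $\gamma$ that vanishes outside $I$ and is
nondecreasing on $I$.

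For the last statement, let $\pi$ be monic and irreducible of degree $e$, and take
$\alpha=(1,\dots,1,\pi)$ and $f=0$. Let $t$ be the first index with $k_t=k_r$, and
put $h=(e-1)u_1+u_t$. The sequence $k_i+h_i$ is nonincreasing and starts with $d$. So
$\ell_{\omega(i)}=d-k_i-h_i$ defines a partition, and $h^\omega=h\prec\gamma$. Let
$Z=\{i:k_i=k_1\}$. For $i\in Z$ and $j\notin Z$,
$$
d-k_i-\ell_{\omega(j)}=k_j+h_j-k_1<0.
$$
If (C) held, the nonnegativity of $h^\sigma$ would force $\sigma(Z)=\omega(Z)$. Then
$Z$ and its complement would both be closed, and Remark~\ref{remC}-2 would give
$x(Z)=h^\sigma(Z)=h(Z)=e-1$. This is impossible, since $e$ divides every entry of
$x\in\mD$.
\end{proof}

\subsection{Complexity in the general case}
Condition \eqref{maj} is tested by sorting and adding. Condition (C) is of a
different nature, even if a single irreducible polynomial is involved.

\begin{theorem}\label{hard}
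Fix a field $\FF$ and a monic irreducible $\pi\in\FF[s]$ of degree $e\geq2$.
Problem~\ref{p2}, restricted to data with $m=n=r+1$, $f=0$ and
$\alpha_i=\pi^{\lambda_i}$, is NP-complete when the integers
$d,k_i,\ell_i,\lambda_i$ are written in unary.
\end{theorem}

\begin{proof}
Here $\mD=\{e\mu:\mu\in\ZZ^r,\ \mu\prec\lambda\}$, and by Theorem~\ref{main23} a
solution exists if and only if (C) holds. Given $\sigma$ and $\mu$, the relation
$h^\sigma-e\mu\in\mC_\sigma$ is checked by the maximum flow computation in
Appendix~\ref{secapp}. So the problem belongs to NP.

We give a reduction from numerical matching with target sums. An instance consists of
three lists $\xi',\eta',\zeta'$ of $p$ positive integers each. The question is
whether the lists can be rearranged so that $\xi'_i+\zeta'_i=\eta'_i$ for all $i$.
This problem is NP-complete for unary input \cite[Problem SP17]{GaJo79}.

\medskip
\textit{Step 1: the exponents.} Let $M-2$ be twice the largest number in the
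instance, and put $\xi_i=2\xi'_i$, $\eta_i=\eta'_i+M$ and $\zeta_i=2\zeta'_i+2M$. Then
\begin{equation}\label{sep}
\xi_i+1<\eta_j-1\quad\text{and}\quad\eta_j+1<\zeta_l-1\qquad\text{for all }i,j,l.
\end{equation}
Call $(i,j,l)$ \textit{admissible} if $\xi_i+\zeta_l=2\eta_j$, that is, if
$\xi'_i+\zeta'_l=\eta'_j$. We may assume that $\sum\xi_i+\sum\zeta_i=2\sum\eta_i$ and
that every index occurs in each of the three positions of some admissible triple,
since otherwise the answer is no. Number the admissible triples $g=1,\dots,N$, denote
the three values of the $g$th one by $\xi^g,\eta^g,\zeta^g$, and put
$$
\ba^g=(\xi^g+1,\ \eta^g-1,\ \zeta^g),\qquad\bb^g=(\xi^g,\ \eta^g+1,\ \zeta^g-1).
$$
These two vectors are increasing, and they have the same sum and the same sum of
squares. For $\Gamma\subseteq[N]$, let $w^\Gamma\in\ZZ^{3N}$ be the concatenation
whose $g$th block is $\ba^g$ if $g\in\Gamma$ and $\bb^g$ otherwise.

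To define $\lambda$, start from $w^\emptyset$. For each $i\in[p]$, replace one entry
$\xi_i$ by $\xi_i+1$, one entry $\eta_i+1$ by $\eta_i-1$, and one entry $\zeta_i-1$ by
$\zeta_i$. By our assumptions this can be done in $3p$ distinct positions, and it
does not change the sum of squares. Let $\lambda$ be the result, in nondecreasing
order.

We claim that the answer to the instance is yes if and only if some $w^\Gamma$ is a
rearrangement of $\lambda$. Compare the polynomials $\sum_it^{w^\Gamma_i}$ and
$\sum_it^{\lambda_i}$ after subtracting $\sum_it^{w^\emptyset_i}$ from both. By
\eqref{sep} the three ranges of exponents can be treated separately. After cancelling
the factors $t-1$, $t^{-1}-t$ and $1-t^{-1}$, we see that the polynomials agree
exactly when $(\xi^g)_{g\in\Gamma}$, $(\eta^g)_{g\in\Gamma}$ and
$(\zeta^g)_{g\in\Gamma}$ are rearrangements of $\xi$, $\eta$ and $\zeta$. This proves
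the claim. By (M2), the answer is yes if and only if
\begin{equation}\label{choice}
w^\Gamma\prec\lambda\quad\text{for some }\Gamma\subseteq[N].
\end{equation}

\textit{Step 2: the minimal indices.} Put $r=3N$, $\Omega=1+e\max_i\zeta_i$ and
$d=N\Omega$. Let $I_g=\{3g-2,3g-1,3g\}$ and $J_g=I_{N+1-g}$, and define
\begin{align*}
(k_i)_{i\in I_g}&=(N-g)\Omega\,(1,1,1)+(e+1,\ e+1,\ 0),\\
(\ell_j)_{j\in J_g}&=g\Omega\,(1,1,1)-\big(e(\xi^g+2)+1,\ e\eta^g+1,\ e\zeta^g\big).
\end{align*}
Both $k$ and $\ell$ are partitions, and all the data are computed in polynomial time
and have polynomial size. The numbers $d-k_i-\ell_j$ with $i\in I_g$ and $j\in J_g$
form the matrix
\begin{equation}\label{table}
\begin{bmatrix}
e(\xi^g+1)&e(\eta^g-1)&e(\zeta^g-1)-1\\
e(\xi^g+1)&e(\eta^g-1)&e(\zeta^g-1)-1\\
e(\xi^g+2)+1&e\eta^g+1&e\zeta^g
\end{bmatrix},
\end{equation}
and those with $i\in I_g$, $j\in J_{g'}$ and $g<g'$ are negative. It remains to show
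that (C) is equivalent to \eqref{choice}.

\medskip
\textit{Step 3: {\rm(C)} implies \eqref{choice}.} Let (C) hold with $\sigma$ and
$x=e\mu$, where $\mu\prec\lambda$. We use Remark~\ref{remC}-2 repeatedly. Since
$h^\sigma$ is nonnegative, $\sigma(I_g)\subseteq J_1\cup\dots\cup J_g$ for all $g$,
and so $\sigma(I_g)=J_g$. Indices in different blocks $I_g$ are therefore
incomparable. Hence $x(I_g)=h^\sigma(I_g)$, that is,
$\mu(I_g)=\xi^g+\eta^g+\zeta^g$. Let $\mu^g=(\mu_i)_{i\in I_g}$. There are three
cases.
\begin{itemize}
\item $\sigma(3g)$ is the first element of $J_g$. Then $3g$ is both minimal and
maximal, so $e\mu_{3g}=e(\xi^g+2)+1$. This is impossible.
\item $\sigma(3g)$ is the second element of $J_g$. The indices sent to the second and
third elements of $J_g$ are maximal. By \eqref{table} and integrality, their entries
in $\mu$ are at least $\eta^g+1$ and $\zeta^g-1$. The remaining entry is at most
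$\xi^g$, so $\bb^g\prec\mu^g$.
\item $\sigma(3g)$ is the third element of $J_g$. Then $3g$ is maximal and the index
sent to the first element of $J_g$ is minimal. Their entries in $\mu$ are at least
$\zeta^g$ and at most $\xi^g+1$, respectively, so $\ba^g\prec\mu^g$.
\end{itemize}
By (M1), $w^\Gamma\prec\mu\prec\lambda$ for some $\Gamma$.

\medskip
\textit{Step 4: \eqref{choice} implies {\rm(C)}.} For $g\in\Gamma$, let $\sigma$ map
$I_g$ increasingly onto $J_g$. On this block $h^\sigma$ equals $e\ba^g$. For
$g\notin\Gamma$, let $\sigma$ send the elements of $I_g$ to the first, third and
second elements of $J_g$, in this order. On this block $h^\sigma$ equals
$$
e(\xi^g,\ \zeta^g-1,\ \eta^g+1)+(1,-1,0)+(e-1)(1,0,-1),
$$
and the first element of $I_g$ precedes the other two in $\lhd_\sigma$. Thus
$h^\sigma\in e\mu+\mC_\sigma$ for a rearrangement $\mu$ of $w^\Gamma$, and
\eqref{cone} holds.
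\end{proof}

\section{Conclusions and open problems}\label{secconc}
Problems (P1), (P2) and (P3) have been solved over every field, for polynomial and
for rational matrices. The answer is numerical: it depends on the irreducible factors
of the data only through their degrees and multiplicities, and neither the
characteristic nor the size of the field plays any other role. The majorization of
\cite{BDMR} gives the answer for all data exactly when the field is algebraically
closed. Over every other field the problem is NP-hard.

In the proof of Theorem~\ref{hard} both the rank and the degree grow. We have not
determined the complexity for a fixed degree $d\geq3$. The versions of the problems
for structured matrices proposed in \cite{BDMR}, such as symmetric or palindromic
ones, are not treated here either.

\begin{appendices}
\section{A combinatorial lemma}\label{secapp}
The proof below adapts the network flow proof of the Gale--Ryser theorem
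\cite{FoFu62}.

\begin{lemma}\label{flow}
Let $\sigma$ be a permutation of $[r]$ and let $y,\lambda\in\ZZ^r$. The following are
equivalent.
\begin{enumerate}
\item[\rm(i)] $y(Z)\geq S_{|Z|}(\lambda)$ for every $\sigma$-closed set $Z$, with
equality for $Z=[r]$.
\item[\rm(ii)] $y=\mu+c$, where $\mu\in\ZZ^r$, $\mu\prec\lambda$ and $c\in\mC_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c\in\mC_\sigma$, then $c([r])=0$ and $c(Z)\geq0$ for every closed $Z$. So (ii)
implies (i).

Assume (i). Adding one constant to all the entries of $y$ and $\lambda$, we may
suppose that both are nonnegative. For $1\leq t\leq\max_i\lambda_i$, let $\lambda'_t$
be the number of entries of $\lambda$ that are at least $t$. The sum of the $j$
largest entries of $\lambda$ is
\begin{equation}\label{conj}
\sum_t\min\{\lambda'_t,j\}=S_r(\lambda)-S_{r-j}(\lambda).
\end{equation}
Form a network with a source, a sink, a node $N_t$ for each $t$, and a node for each
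$i\in[r]$. Its arcs go
\begin{itemize}
\item from the source to $N_t$, with capacity $\lambda'_t$;
\item from each $N_t$ to each $i$, with capacity $1$;
\item from $j$ to $i$ whenever $i\lhd_\sigma j$, with infinite capacity;
\item from $i$ to the sink, with capacity $y_i$.
\end{itemize}
Consider a cut of finite capacity, and let $Z$ be the set of nodes $i\in[r]$ on the
side of the source. Then $Z$ is closed. Each $N_t$ contributes $r-|Z|$ or
$\lambda'_t$ to the capacity, according to its side. By (i) and \eqref{conj}, the
capacity is at least
$$
y(Z)+\sum_t\min\{\lambda'_t,r-|Z|\}\geq S_r(\lambda).
$$
By the max-flow min-cut theorem there is an integer flow of value
$S_r(\lambda)=y([r])$. It saturates all the arcs into the sink.

Let $\mu_i$ be the flow that $i$ receives from the nodes $N_t$, and let $c_{ij}$ be
the flow from $j$ to $i$. Conservation at the nodes $i$ gives
$y=\mu+\sum_{i\lhd_\sigma j}c_{ij}(u_i-u_j)$. Moreover $\mu([r])=S_r(\lambda)$, and
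$\mu(I)\leq\sum_t\min\{\lambda'_t,|I|\}$ for every $I\subseteq[r]$. By \eqref{conj},
$\mu\prec\lambda$.
\end{proof}
\end{appendices}

\begin{thebibliography}{99}

\bibitem{AlMo25}
{\sc Alvarenga, R., and Mo\c{c}o, L.}
Hall algebras and Hecke modifications of vector bundles.
arXiv:2506.00186 (2025).

\bibitem{ABMR24}
{\sc Amparan, A., Baraga\~na, I., Marcaida, S., and Roca, A.}
Row or column completion of polynomial matrices of given degree.
{\em SIAM J. Matrix Anal. Appl. 45} (2024), 478--503.

\bibitem{ABMR25}
{\sc Amparan, A., Baraga\~na, I., Marcaida, S., and Roca, A.}
Row completion of polynomial and rational matrices.
arXiv:2504.10303 (2025).

\bibitem{AmMaZa15}
{\sc Amparan, A., Marcaida, S., and Zaballa, I.}
Finite and infinite structures of rational matrices: a local approach.
{\em Electron. J. Linear Algebra 30} (2015), 196--226.

\bibitem{anguas19}
{\sc Anguas, L.~M., Dopico, F.~M., Hollister, R., and Mackey, D.~S.}
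Van Dooren's index sum theorem and rational matrices with prescribed structural data.
{\em SIAM J. Matrix Anal. Appl. 40} (2019), 720--738.

\bibitem{anguas21}
{\sc Anguas, L.~M., Dopico, F.~M., Hollister, R., and Mackey, D.~S.}
Quasi-triangularization of matrix polynomials over arbitrary fields.
arXiv:2112.08229 (2021).

\bibitem{BDMR}
{\sc Baraga\~na, I., Dopico, F.~M., Marcaida, S., and Roca, A.}
Polynomial and rational matrices with the invariant rational functions and the four
sequences of minimal indices prescribed.
arXiv:2505.00699 (2025).

\bibitem{DaRe98}
{\sc D\c{a}browski, R., and Reeder, M.}
Kloosterman sets in reductive groups.
{\em J. Number Theory 73} (1998), 228--255.

\bibitem{DDMV16}
{\sc De Ter\'an, F., Dopico, F.~M., Mackey, D.~S., and Van Dooren, P.}
Polynomial zigzag matrices, dual minimal bases, and the realization of completely
singular polynomials.
{\em Linear Algebra Appl. 488} (2016), 460--504.

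\bibitem{DeDoVa15}
{\sc De Ter\'an, F., Dopico, F.~M., and Van Dooren, P.}
Matrix polynomials with completely prescribed eigenstructure.
{\em SIAM J. Matrix Anal. Appl. 36} (2015), 302--328.

\bibitem{DmDoVa25}
{\sc Dmytryshyn, A., Dopico, F.~M., and Van Dooren, P.}
Minimal rank factorizations of polynomial matrices.
{\em Linear Algebra Appl. 721} (2025), 736--774.

\bibitem{FoFu62}
{\sc Ford, L.~R., and Fulkerson, D.~R.}
{\em Flows in Networks}. Princeton University Press, Princeton, 1962.

\bibitem{Fo75}
{\sc Forney, G.~D.}
Minimal bases of rational vector spaces, with applications to multivariable linear
systems. {\em SIAM J. Control 13} (1975), 493--520.

\bibitem{GaJo79}
{\sc Garey, M.~R., and Johnson, D.~S.}
{\em Computers and Intractability: A Guide to the Theory of NP-Completeness}.
Freeman, San Francisco, 1979.

\bibitem{Kail80}
{\sc Kailath, T.}
{\em Linear Systems}. Prentice Hall, New Jersey, 1980.

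\bibitem{Ku81}
{\sc Ku\v{c}era, V.}
Assigning the invariant factors by feedback.
{\em Kybernetika 17}, 2 (1981).

\bibitem{Sa80}
{\sc Marques de S\'a, E.}
On the diagonals of integral matrices.
{\em Czechoslovak Math. J. 30} (1980), 207--212.

\bibitem{MOA11}
{\sc Marshall, A.~W., Olkin, I., and Arnold, B.~C.}
{\em Inequalities: Theory of Majorization and its Applications}, second ed.
Springer, New York, 2011.

\bibitem{Rose70}
{\sc Rosenbrock, H.~H.}
{\em State-space and Multivariable Theory}. Nelson, London, 1970.

\bibitem{TTZ13}
{\sc Taslaman, L., Tisseur, F., and Zaballa, I.}
Triangularizing matrix polynomials.
{\em Linear Algebra Appl. 439} (2013), 1679--1699.

\end{thebibliography}

\end{document}
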